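# Mixed Species Charge and Baryon Balance Functions of String Fragmentation in Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed species balance functions are derived analytically for long fragmenting strings. For every left–right symmetric flavor scheme, including diquarks, popcorn mesons and resonance decays, their integrals follow from one finite matrix formula that contains no kinematic parameter. Without popcorn, the primary-hadron integrals are the currents in a resistor network whose conductances are the production rates. Meson strings and randomly connected junction networks reproduce the integrals of a canonical hadron gas exactly, while diquarks can only raise the same-species integrals above the gas values. The proton–$\Omega$ integral is never positive when baryon and antibaryon share a quark pair, whereas it is positive in a gas with realistic yields. A rule observed in PYTHIA, that a hyperon is mostly balanced by an antibaryon with one unit less strangeness, is proved for $\Lambda$, $\Xi$ and $\Omega$ in an SU(6) model and shown to fail there for $\Sigma$. The rapidity dependence is also obtained for straight strings.

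## I. Introduction

Balance functions (BFs) entered heavy-ion physics as a clock for hadronization [1]. They were later extended to pairs of different species, for which Pratt obtained closed expressions in a thermal gas [2]. In proton–proton collisions, $\Xi$–hadron correlations and net-$\Xi$ fluctuations are now used to compare diquark, junction and thermal pictures of baryon production [3,4].

On the string side, this comparison rests on event generators. Pruneau et al. [5] computed mixed species BFs with three PYTHIA8 configurations and checked the charge and baryon sum rules. They found that a $K^+$ is balanced by a $\pi^-$ nearly as often as by a $K^-$, and that antinucleons hardly balance an $\Omega^-$. They also observed that a hyperon of strangeness $|S|$ is most often balanced by an antibaryon with $|S|-1$. Later simulations added other models [6] and heavy flavor [7,8], and Bierlich and Christiansen compared BFs and fluctuations in PYTHIA and Thermal-FIST [9]. Such studies sample a few parameter sets. They leave open which patterns hold for all strings, which depend on the tune, and which a thermal source would also produce.

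We answer these questions by solving the long-string problem for arbitrary flavor parameters. The closest analytic precedents are the thermal formula of Ref. [2], the meson cascade of Field and Feynman [10], and the transfer operator treatment of Lund kinematics [11]. Our mathematical tools are known: the martingale decomposition for reversible Markov chains [12], the projection of current fluctuations onto cycles [13], and the transfer currents of a network [14]. The new step is to recognize that left–right symmetry makes each net-particle number an equilibrium current of the flavor chain. To our knowledge, the resulting BFs and their relations to the thermal ones have not been given before. No simulation is used.

Section II fixes the definitions, and Sec. III states the model and solves it. Light hadrons are treated in Sec. IV and baryons in Sec. V. Section VI collects the conclusions and their limits.

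## II. Balance Function Definition

We consider charge-symmetric samples. The labels $\alpha,\beta$ run over one member of each particle–antiparticle pair, and $\beta$ is the reference particle. The symmetrized BF of Ref. [5] then reads

$$
B^{\alpha\beta}(y_1,y_2)=\frac{C_2^{\alpha\bar\beta}-C_2^{\bar\alpha\bar\beta}+C_2^{\bar\alpha\beta}-C_2^{\alpha\beta}}{2\langle N_\beta\rangle},
\tag{1}
$$

where $C_2^{\alpha\beta}=\rho_2^{\alpha\beta}-\rho_1^\alpha\rho_1^\beta$. Its integral $I^{\alpha\beta}$ over the acceptance is the excess of $\bar\alpha$ over $\alpha$ that accompanies one $\beta$.

Let $X_\alpha=N_\alpha-N_{\bar\alpha}$. Since $C_2^{\alpha\beta}$ integrates to $\mathrm{Cov}(N_\alpha,N_\beta)-\delta_{\alpha\beta}\langle N_\beta\rangle$, one has the known relation (see, e.g., Ref. [9])

$$
I^{\alpha\beta}=\delta_{\alpha\beta}-\frac{\langle X_\alpha X_\beta\rangle}{2\langle N_\beta\rangle}.
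\tag{2}
$$

The quantity $\langle N_\beta\rangle I^{\alpha\beta}$ is additive over independent sources with zero mean net numbers. For a superposition of strings, $I^{\alpha\beta}$ is therefore an average weighted by their $\beta$ yields.

## III. Fragmentation Model – The Flavor Chain

A string is fragmented iteratively from one end [10,15]. Each break has a type $f$ from a finite set, namely the quark or antidiquark that it passes to the next hadron. We cut the string at those breaks where the flavor selection remembers only this type, and call each piece a *link*.

A link $e$ is specified by the types at its two ends, its tail and its head, and by its particle content, which may include strong decays. It can be one primary hadron, or a baryon–antibaryon pair together with its popcorn mesons [16]. The reversed link $\bar e$ has the ends exchanged and all particles conjugated. We assume that the links connect all types and that the number of particles per link has a finite second moment. Three further assumptions define the model.

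**(A) Flavor memory.** Given everything generated earlier, including momenta, a break of type $f$ is followed by a link $e$ with tail $f$ with probability $c_e/\nu_f$. Here $\nu_f=\sum_{\mathrm{tail}(e)=f}c_e$ and $\sum_e c_e=1$.

**(B) Left–right symmetry.** The rates satisfy $c_e=c_{\bar e}$.

**(C) Long acceptance.** The accepted particles are those of links $\tau_0+1,\dots,\tau_1$, where $\tau_0\le\tau_1$ are stopping times of the iteration, apart from a number of miscounted particles with root mean square $\epsilon$. The mean number of links $V=\langle\tau_1-\tau_0\rangle$ tends to infinity, and $\epsilon=o(\sqrt V)$.

Assumption (B) says that it does not matter from which end the string is read. For example, one may propose the next break with a fixed weight, accept the hadron with a probability symmetric under reversal, and retry on rejection. This satisfies (A) and (B). By (B), $\nu$ is the stationary distribution of the transition matrix $T$ between break types.

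Assumption (C) covers the full acceptance of a long string that is terminated by a stopping rule and closed with a bounded number of hadrons. It also covers a wide rapidity window on a straight Lund string. There, $\tau_0$ and $\tau_1$ are the steps at which the logarithm of the remaining light-cone momentum crosses the two edges. A link starting at distance $r$ from an edge is miscounted only if one of its particles is displaced by at least $r$. Such displacements have exponential tails, and the number of links starting in a unit interval has a geometric tail. Summing the root mean square contributions of successive intervals gives $\epsilon=O(1)$.

Let $n_\alpha=\sum_e c_eN_\alpha(e)$ be the yield per link, and let $x_\alpha(e)=N_\alpha(e)-N_{\bar\alpha}(e)$. Let $q(e)$ be the unit vector of the tail type minus that of the head type. Both $x_\alpha$ and $q$ change sign under reversal. With the product $(x,x')=\frac12\sum_e c_e\,x(e)x'(e)$, define

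$$
W_{\alpha\beta}=(x_\alpha,x_\beta),\qquad A_\alpha=(q,x_\alpha),\qquad L=(q,q^{\mathsf T}).
\tag{3}
$$

The matrix $L=\hat\nu(1-T)$, with $\hat\nu=\mathrm{diag}(\nu_f)$, is the Laplacian of the graph of links. Its kernel consists of the constant vectors, and $L^+$ denotes its pseudoinverse.

**Result 1.** *Under (A)–(C), for every $\beta$ with $n_\beta>0$,*

$$
\boxed{\,I^{\alpha\beta}=\delta_{\alpha\beta}-\frac{W_{\alpha\beta}-A_\alpha^{\mathsf T}L^+A_\beta}{n_\beta}\,}
\tag{4}
$$

*up to a correction $O\big((1+\epsilon)/\sqrt V\big)$.*

*Proof.* The components of $A_\alpha$ sum to zero, so $\phi_\alpha=L^+A_\alpha$ solves $L\phi_\alpha=A_\alpha$. Set

$$
j_\alpha(e)=x_\alpha(e)-q(e)\cdot\phi_\alpha .
$$

Then $(q,j_\alpha)=0$. Because $c_e$ is even and $j_\alpha$ is odd under reversal, component $f$ of this equation is

$$
\sum_{\mathrm{tail}(e)=f}c_e\,j_\alpha(e)=0 .
$$

By (A), $j_\alpha$ thus has zero conditional mean at every step.

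Let link $e_m$ run from $f_{m-1}$ to $f_m$. The terms containing $\phi_\alpha$ telescope:

$$
\sum_{m=\tau_0+1}^{\tau_1}x_\alpha(e_m)=J_\alpha+\phi_\alpha(f_{\tau_0})-\phi_\alpha(f_{\tau_1}),
\qquad J_\alpha=\sum_{m=\tau_0+1}^{\tau_1}j_\alpha(e_m).
$$

Hence $X_\alpha-J_\alpha$ has root mean square $O(1+\epsilon)$.

Whether step $m$ belongs to the sum is known before that step is taken, so different steps do not contribute to $\langle J_\alpha J_\beta\rangle$. This gives

$$
\langle J_\alpha J_\beta\rangle=\Big\langle\sum_m g(f_{m-1})\Big\rangle,\qquad
g(f)=\frac1{\nu_f}\sum_{\mathrm{tail}(e)=f}c_e\,j_\alpha(e)j_\beta(e).
$$

For any function $g$ of the break type, irreducibility provides a solution $\psi$ of $(1-T)\psi=g-\nu\cdot g$. The sum of $g(f_{m-1})-\nu\cdot g$ then equals $\psi(f_{\tau_0})-\psi(f_{\tau_1})$ plus the zero-mean sum of the increments $\psi(f_m)-(T\psi)(f_{m-1})$. Therefore $\langle\sum_m g\rangle=V\,\nu\cdot g+O(1)$, and

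$$
\langle J_\alpha J_\beta\rangle=2V(j_\alpha,j_\beta)+O(1),\qquad
(j_\alpha,j_\beta)=W_{\alpha\beta}-A_\alpha^{\mathsf T}L^+A_\beta .
$$

The same argument gives $\langle N_\beta\rangle=Vn_\beta+O(1+\epsilon)$. By the Cauchy–Schwarz inequality, replacing $J$ by $X$ changes the second moment by $O((1+\epsilon)\sqrt V)$. Insertion in Eq. (2) completes the proof. ∎

Equation (4) involves only the link rates. A mechanism that changes momenta but not these rates, such as pure shoving, leaves the limiting integrals unchanged.

The sum rules follow at once. For a conserved charge $Q$, the link charge $\sum_\alpha Q_\alpha x_\alpha(e)$ is the charge of the tail minus that of the head. Thus $\sum_\alpha Q_\alpha j_\alpha=0$, and $\sum_\alpha Q_\alpha I^{\alpha\beta}=Q_\beta$.

Suppose now that every link is a single primary hadron, as in the diquark model without popcorn [17]. Count each production channel $h$, meaning a hadron together with its two break types, as a species. Then $W_{hh'}=n_h\delta_{hh'}$ and $A_h=n_hq_h$, so that

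$$
I^{hh'}=n_h\,q_h^{\mathsf T}L^+q_{h'},\qquad L=\sum_h n_h\,q_hq_h^{\mathsf T}.
\tag{5}
$$

This is the solution of Kirchhoff's equations. Take the break types as nodes and each channel as a resistor of conductance $n_h$. Then $I^{hh'}$ is the current through $h$ when a unit current enters at the tail of $h'$ and leaves at its head.

We compare Eq. (5) with a canonical Boltzmann gas, whose multiplicities are independent Poisson variables conditioned on zero total charges. At large volume, their covariance is that of the corresponding Gaussian conditioned on the same linear constraints [18]. For charge vectors $Q_h$, this yields the thermal integrals of Ref. [2],

$$
I^{hh'}_{\rm gas}=n_h\,Q_h^{\mathsf T}\chi^+Q_{h'},\qquad \chi=\sum_h n_h\,Q_hQ_h^{\mathsf T}.
\tag{6}
$$

By the *ordinary gas* we mean the one that conserves baryon number, electric charge and strangeness.

To include junctions [19], we also consider a *random network*. There are $M_f$ breaks of type $f$, each supplying one constituent and its antiparticle. Every way of grouping these into hadrons receives a product of charge-symmetric hadron weights. A junction baryon takes three quarks, each from an arbitrary break.

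**Result 2.** *Compare large systems with the same primary yields and the same independent decays. The following statements hold both before and after the decays.*

*(a) A string of single-hadron links has the integrals of a gas in which every break type defines a conserved charge. If it produces only mesons, these are the integrals of the ordinary gas.*

*(b) For any superposition of such strings, with arbitrary parameters in each, every linear combination of net-particle numbers has a variance no larger than in the ordinary gas. In particular, $I^{\beta\beta}\ge I^{\beta\beta}_{\rm gas}$ for every species.*

*(c) A random network also obeys Eq. (6) with one charge per break type. If it has only quark breaks, so that all baryons form at junctions, its integrals are those of the ordinary gas.*

*Proof.* For (a), Eqs. (5) and (6) coincide when $Q_h=q_h$. With mesons only, the break types are $u,d,s$, and their net numbers are equivalent to the three ordinary charges.

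For (b), Eqs. (2) and (5) give, for real coefficients $\zeta_h$,

$$
\frac1{2V}\mathrm{Var}\sum_h\zeta_hX_h=\min_\phi\sum_h n_h(\zeta_h-q_h\cdot\phi)^2 .
\tag{7}
$$

The gas variance has the same form with $Q_h\cdot\mu$ in place of $q_h\cdot\phi$, minimized over $\mu\in\mathbb R^3$. Take the $\mu$ that is optimal for the total yields. In each string, use the trial vector $\phi_f=Q_f\cdot\mu$, where $Q_f$ is the charge vector of constituent $f$. Then $q_h\cdot\phi=Q_h\cdot\mu$, and summing the upper bounds over strings gives the gas variance.

For (c), let $h$ temporarily run over both particles and antiparticles, and let it contain $\ell_{fh}$ constituents of type $f$. Absorb the symmetry factors of identical constituents into the hadron weights $w_h$. The total weight of the multiplicities $\{N_h\}$ is then

$$
\prod_f(M_f!)^2\prod_h\frac{w_h^{N_h}}{N_h!},\qquad\text{subject to}\qquad \sum_h\ell_{fh}N_h=\sum_h\ell_{f\bar h}N_h=M_f .
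$$

This is again a conditioned Poisson law, and fugacities can be used to center it on the actual yields. In its Gaussian limit, the sums $N_h+N_{\bar h}$ and the differences $X_h$ are independent before conditioning. Adding the two constraints for $f$ gives a condition on the sums alone. Subtracting them gives conservation of net $f$ number, a condition on the differences alone. The differences therefore obey Eq. (6).

Finally, independent decays transform the covariance matrix $\Sigma$ of the net numbers into $K\Sigma K^{\mathsf T}+\Sigma_{\rm dec}$. Here $K$ contains the mean net decay yields, and $\Sigma_{\rm dec}$ depends only on the primary yields and branching ratios. This map preserves both the equalities and the ordering. ∎

In this limit, integrated BFs thus measure which quantities a mechanism conserves. No set of them can distinguish a random junction network from a thermal gas with the same yields. This supports the emphasis on BF shapes in Ref. [9].

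For a straight, boost-invariant string, the shapes can be calculated too. Let $w$ be the logarithm of the remaining light-cone momentum. A link starting at $w$ lowers it by $\xi>0$ and places its particles at rapidities $w+u_i$. Assume that $(e,\xi,\{u_i\})$ depends on the past only through the tail, and that $\xi$ has a density. This holds for Lund fragmentation at fixed transverse masses. Using stationary averages, define

$$
F_\alpha=\sum_{i\in\alpha}e^{iku_i}-\sum_{i\in\bar\alpha}e^{iku_i},\qquad
T(k)_{ff'}=\langle e^{-ik\xi}\,\mathbf 1_{{\rm head}=f'}\mid {\rm tail}=f\rangle,
$$

$$
(R_\alpha)_f=\langle F_\alpha\mid{\rm tail}=f\rangle,\qquad
(G_\alpha)_{f'}=\langle F_\alpha^*\,e^{-ik\xi}\,\mathbf 1_{{\rm head}=f'}\rangle .
$$

Pairs with $\alpha$ lying $m\ge1$ links after $\beta$ contribute $G_\beta T(k)^{m-1}R_\alpha$ to the Fourier transform of the net pair density. For $k\ne0$, the absolute row sums of $T(k)$ are below one, so the series in $m$ converges. We add the opposite ordering and the pairs within one link, remove self-pairs, and average over both string orientations. For $k\neq0$, the result is

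$$
\int d\Delta y\,e^{ik\Delta y}B^{\alpha\beta}(\Delta y)=\delta_{\alpha\beta}-\frac{\mathrm{Re}\left[\langle F_\alpha F_\beta^*\rangle+G_\beta\big(1-T(k)\big)^{-1}R_\alpha+G_\alpha\big(1-T(k)\big)^{-1}R_\beta\right]}{2n_\beta}.
\tag{8}
$$

For a primary hadron, $\xi=-\ln(1-z)$ and $u=\ln(z/m_T)$, where $z$ has the density $z^{-1}(1-z)^ae^{-bm_T^2/z}$ up to normalization [15]. The substitution $z=1/(1+t)$ expresses the required averages through Tricomi's function $U$:

$$
\langle z^{ik_1}(1-z)^{ik_2}\rangle=\frac{\Gamma(a+1+ik_2)\,U(a+1+ik_2,\,1-ik_1,\,bm_T^2)}{\Gamma(a+1)\,U(a+1,\,1,\,bm_T^2)}.
\tag{9}
$$

## IV. Light Hadron Charge Balance Functions

For primary mesons with $u\leftrightarrow d$ symmetry, the network is a triangle. The $u$–$d$ side has conductance $n_{\pi^+}$, and the two sides meeting at $s$ have conductance $n_{K^+}=r\,n_{\pi^+}$. Each label includes the resonances of the same flavor. Flavor-diagonal mesons form loops and carry no current.

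A $\pi^+$ reference drives the $u$–$d$ side in parallel with the path through $s$, whose conductance is $n_{K^+}/2$. A $K^+$ reference drives the $u$–$s$ side in parallel with the path through $d$, whose conductance is $n_{K^+}/(1+r)$. Dividing the unit current accordingly gives

$$
I^{\pi^+\pi^+}=\frac{2}{2+r},\qquad I^{K^+\pi^+}=-I^{K^0\pi^+}=\frac{r}{2+r},
$$

$$
I^{K^+K^+}=\frac{1+r}{2+r},\qquad I^{\pi^+K^+}=I^{K^0K^+}=\frac{1}{2+r}.
\tag{10}
$$

At $r=0.2$, the charge of a pion is balanced by pions and kaons in the proportion $0.91:0.09$. That of a kaon is balanced by kaons and pions in the proportion $0.55:0.45$.

These values reproduce the qualitative pattern of Ref. [5], although Eq. (10) omits the decays and baryons that Eq. (4) includes. By Result 2(a), the ordinary gas gives exactly the same values. The pattern therefore reflects the yields and is not evidence for strings.

## V. Baryon Balance Functions

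We now cut the string only at quark breaks, so that $L$ is a $3\times3$ matrix for any baryon production scheme. A link contains at most one baryon–antibaryon pair, with any number of mesons in between. The baryon contains the tail quark, and the antibaryon contains the head antiquark.

We assume $u\leftrightarrow d$ symmetry. We also assume that strong decays preserve the strangeness of a baryon, as they do for the octet and decuplet. The reference $\beta$ is averaged over its isospin multiplet, which has no effect for $\Lambda$ and $\Omega$.

Let $\sigma(e)=\mathbf 1_{{\rm tail}=s}-\mathbf 1_{{\rm head}=s}$ be the net number of strange quarks in a link. We need three quantities:

- $\chi_s$, the total rate of links with $\sigma=1$;
- $d_\alpha$, the mean of $\sigma$ over links containing baryon $\alpha$;
- $P(\alpha|\beta)$, the probability that the antibaryon in the link of a $\beta$ is $\bar\alpha$.

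Reversal symmetry gives $W_{\alpha\beta}=n_\beta[\delta_{\alpha\beta}-P(\alpha|\beta)]$, and the $s$ component of $A_\alpha$ is $n_\alpha d_\alpha$. In the basis $(u,d,s)$,

$$
A_\beta=n_\beta d_\beta\left(-\tfrac12,-\tfrac12,1\right)^{\mathsf T},\qquad
L\,(0,0,1)^{\mathsf T}=\chi_s\left(-\tfrac12,-\tfrac12,1\right)^{\mathsf T}.
$$

Equation (4) therefore becomes

$$
I^{\alpha\beta}=P(\alpha|\beta)+\frac{n_\alpha d_\alpha d_\beta}{\chi_s}.
\tag{11}
$$

The first term counts the direct partner. The second sums the strangeness compensation in all other links.

For the ordinary gas, let $n_B$ be the baryon yield. Let $\langle s\rangle$ and $v$ be the mean and variance of the number $s_\alpha$ of strange quarks per baryon. Let $n_K=\kappa n_B$ be the primary yield of mesons with one net $s$ quark. The isospin component decouples for our references. The baryon–strangeness block of $\chi$ has entries $n_B$, $n_B\langle s\rangle$ and $n_B(\langle s\rangle^2+v+\kappa)$, and its inversion gives

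$$
I^{\alpha\beta}_{\rm gas}=\frac{n_\alpha}{n_B}\left[1+\frac{(s_\alpha-\langle s\rangle)(s_\beta-\langle s\rangle)}{v+\kappa}\right].
\tag{12}
$$

That quark sharing suppresses some baryon–antibaryon combinations is a familiar idea [3,9]. The next result fixes the sign of the complete integral.

**Result 3.** *Let $f_0$ be the fraction of $\Omega$ baryons that share no quark–antiquark pair with the antibaryon in their link. For any superposition of the strings above,*

$$
I^{p\Omega}\le f_0/2 .
\tag{13}
$$

*In particular, $I^{p\Omega}\le0$ for all diquark schemes and all popcorn schemes that retain a shared pair. In the ordinary gas and the pure junction network, $I^{p\Omega}>0$ if and only if $n_K>2(n_Y+n_\Xi)$. Here $n_Y$ and $n_\Xi$ are the total yields of baryons with one and two strange quarks.*

*Proof.* A link containing a proton has a light tail, so $d_p\le0$. A link containing an $\Omega$ has a strange tail, so $d_\Omega\ge0$. The second term of Eq. (11) is thus nonpositive.

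An antibaryon that shares a pair with an $\Omega$ contains an $\bar s$ and cannot be an antinucleon. Hence $P(p|\Omega)=P(n|\Omega)\le f_0/2$. Both sides of Eq. (13) are averaged with the $\Omega$ yield in a superposition.

For the gas, $s(s-3)$ equals $-2$ at $s=1,2$ and vanishes at $s=0,3$. Equation (12) then gives

$$
I^{p\Omega}_{\rm gas}=\frac{n_p}{n_B}\,\frac{n_K-2(n_Y+n_\Xi)}{n_Bv+n_K}.
$$

Result 2(c) transfers this value to the junction network. ∎

The gas condition is met by realistic yields. For example, the two thermal weights for this pair in Table II of Ref. [2] add to $0.578-0.338=0.24$. Within the string class, a positive measured integral sets the lower bound $f_0\ge2I^{p\Omega}$. A simulation-based use of antiproton balancing to count charm junction baryons appears in Ref. [8].

The bound (13) also holds exactly for any fixed number $N$ of consecutive links of a stationary chain. Two links $m$ steps apart contribute $-A_\alpha^{\mathsf T}T^{m-1}\hat\nu^{-1}A_\beta$ to the covariance for each ordering. The vector $\hat\nu^{-1}A_\beta$ lies in the one-dimensional space of $u\leftrightarrow d$ symmetric functions with zero mean, on which $T$ has an eigenvalue $\lambda\in[-1,1)$. Summing over the $N-m$ such pairs multiplies the last term of Eq. (11) by

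$$
1-\frac1N\sum_{j=0}^{N-1}\lambda^j\ \ge\ 0,
$$

which preserves its sign.

To examine the $|S|-1$ rule we need explicit weights. We give each strange quark a suppression factor $\gamma$ and use the SU(6) quark–diquark weights of the Lund model [17]. We take the limit of rare spin-1 diquarks, which then matter only for the $\Omega$ reference. The resulting weights are listed in Table I, with $\Sigma^0$ kept as a separate species.

**Table I.** Baryon weights per species. The last row has a separate, vanishing normalization.

| Diquark | $p,n$ | $\Lambda$ | each $\Sigma$ | each $\Xi$ | $\Omega$ |
|---|---|---|---|---|---|
| $ud$ | $3$ | $2\gamma$ | 0 | 0 | 0 |
| $us$ and $ds$ together | 0 | $\gamma$ | $3\gamma$ | $3\gamma^2$ | 0 |
| $ss$ | 0 | 0 | 0 | $1$ | $2\gamma$ |

With probability $1-\theta$, the antibaryon uses the conjugate of the baryon's diquark. With probability $\theta$, a popcorn meson is emitted and only one randomly chosen quark of the diquark is kept. The new diquark is then drawn in proportion to its total weight times the number of times it contains that quark. The antibaryon follows the weights of its diquark. These rates are symmetric in the two ends, as (B) requires. The meson links may have any rates compatible with the assumed symmetries.

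**Result 4.** *In this model, suppose that $0<\gamma\le1/3$, $0\le\theta\le1/2$ and $\chi_s\ge n_B$. The largest baryon integral per species belongs to a nucleon for a $\Lambda$ reference, to a $\Sigma$ for a $\Xi$ reference, and to a $\Xi$ for an $\Omega$ reference. For a $\Sigma$ reference it belongs to a $\Sigma$, so the $|S|-1$ rule fails in that case.*

The condition on $\chi_s$ holds whenever strange mesons are produced between quark breaks at least as often as baryons.

*Proof.* Normalizing the rows of Table I gives the following probabilities per species.

- For a $ud$ diquark, $p$ lies in $[\frac9{20},\frac12]$ and $\Lambda$ is at most $\frac1{10}$.
- For $us$ or $ds$, $\Lambda$ is at most $\frac1{10}$, $\Sigma$ lies in $[\frac14,\frac3{10}]$, and $\Xi$ is at most $\frac1{12}$.
- For $ss$, $\Xi$ is at least $\frac38$, and $\Omega$ is at most $\frac23$ times the $\Xi$ probability.

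If popcorn keeps a light quark, the new diquark is strange with probability

$$
t=\frac{\gamma(5+3\gamma)}{6+7\gamma+3\gamma^2}\le\frac3{13}.
$$

If it keeps an $s$ quark, the new diquark is $us$ or $ds$.

Let $\omega$ be the probability that the partner's diquark is $ud$. A $\Lambda$ has a $ud$ diquark with probability $2/3$, so

$$
\omega=\tfrac23(1-\theta t)+\tfrac16\theta(1-t)=\tfrac23+\tfrac16\theta(1-5t)>0.65 .
$$

For $\Sigma$ and $\Xi$, $\omega=\theta(1-t)/2\le1/4$. For $\Omega$, the partner's diquark is $ss$ with probability $1-\theta$, and $us$ or $ds$ otherwise. This controls the first term of Eq. (11).

For the second term, the tail is strange with probability $0,\frac23,0,1,1$ for $p,\Lambda,\Sigma,\Xi,\Omega$, respectively. For an octet baryon, the probability of a strange head is an average of $\gamma/(3+\gamma)$ and $3\gamma/(5+3\gamma)$, hence at most $1/6$. Therefore

$$
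d_p,d_\Sigma\in[-\tfrac16,0],\qquad d_\Lambda\in[\tfrac12,\tfrac23],\qquad d_\Xi,d_\Omega\in[0,1].
$$

For octet species, $n_\alpha/\chi_s\le n_\alpha/n_B=\gamma^{s_\alpha}/[2(1+\gamma)^2]$. This is at most $\frac12$, $\frac3{32}$ and $\frac1{32}$ for $s_\alpha=0,1,2$. Inserting these estimates in Eq. (11) gives Table II.

**Table II.** Bounds on $I^{\alpha\beta}$ per partner species.

| Reference | $p,n$ | $\Lambda$ | each $\Sigma$ | each $\Xi$ |
|---|---|---|---|---|
| $\Lambda$ | $\ge0.65\cdot\frac9{20}-\frac1{18}$ | $\le\frac1{10}+\frac1{24}$ | $\le0.35\cdot\frac3{10}$ | $\le\frac1{12}+\frac1{48}$ |
| $\Xi$ | $\le\frac18$ | $\le\frac1{10}+\frac1{16}$ | $\ge\frac3{16}-\frac1{64}$ | $\le\frac1{12}+\frac1{32}$ |
| $\Omega$ | $\le0$ | $\le\frac1{20}+\frac1{16}$ | $\le\frac3{20}$ | $\ge\frac3{16}$ |
| $\Sigma$ | $\le\frac18+\frac1{72}$ | $\le\frac1{10}$ | $\ge\frac3{16}$ | $\le\frac1{12}$ |

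In each row, the lower bound exceeds every upper bound. The $\Omega$ partner has a vanishing integral for octet references, and $I^{\Omega\Omega}\le\frac23I^{\Xi\Omega}$. ∎

The first three cases correspond to the hyperon references displayed in Ref. [5]. The fourth shows that strangeness alone does not determine the leading partner. A $\Lambda$ usually carries its $s$ quark outside the diquark, whereas a $\Sigma$ carries it inside.

In the gas and the junction network, the rule already fails for the $\Omega$. If $\langle s\rangle\le1/2$ and $n_\Lambda\ge3n_{\Xi^-}$, Eq. (12) gives

$$
\frac{I^{\Xi^-\Omega}}{I^{\Lambda\Omega}}<\frac{n_{\Xi^-}}{n_\Lambda}\,\frac{2-\langle s\rangle}{1-\langle s\rangle}\le1 .
$$

Table III illustrates the size of the difference at identical yields.

**Table III.** Values of $I^{\alpha\Omega}$ from Eqs. (11) and (12) for $\gamma=1/4$, $\theta=0$ and $\kappa=3/2$. In the units of Table I, $n_B=9.375$ and $\chi_s=14.85$. Summed over all species, each row gives unity up to rounding.

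| | $p,n$ | $\Lambda$ | each $\Sigma$ | each $\Xi$ | $\Omega$ |
|---|---|---|---|---|---|
| Diquark string | −0.012 | 0.023 | −0.005 | 0.409 | 0.200 |
| Gas or junction network | 0.137 | 0.149 | 0.149 | 0.066 | 0 |

## VI. Summary

We obtained the mixed species BF integrals of long, left–right symmetric strings for arbitrary flavor parameters, together with the shapes for straight strings. The solution sorts the patterns seen in generator studies into three kinds. The meson pattern is shared exactly with a thermal gas. The absence of positive antiproton balancing for the $\Omega$ holds for all strings of the class considered in which baryon and antibaryon share a quark pair. The $|S|-1$ rule depends on the diquark structure: it holds for $\Lambda$, $\Xi$ and $\Omega$ in the stated model and range, and fails there for $\Sigma$.

The solution also shows what integrated measurements can decide. They cannot separate random junction networks from a thermal gas, but the sign of $I^{p\Omega}$ separates both from diquark and popcorn strings. This test needs only protons and $\Omega$ baryons.

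The results concern wide rapidity acceptance without transverse momentum cuts. They omit beam remnants, vetoes on completed strings and hadronic rescattering, so they do not describe the collision energy dependence found in Ref. [5]. We have not shown that PYTHIA's implementation satisfies (B) exactly, and its junctions are selected by string length rather than at random. A quantitative comparison with that generator or with data must include these effects.
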